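\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{property}{Property}
\renewcommand{\theproperty}{P\arabic{property}}

\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{A short proof of the threshold for majority bootstrap percolation on high-dimensional graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60K35, 60C05 (Primary)}

\begin{document}

\begin{abstract}
In majority bootstrap percolation an infection starts from a random set of vertices and passes to every vertex that has at least half of its neighbours infected. Collares, Erde, Geisler and Kang located the critical window of this process for a class of high-dimensional graphs containing the hypercube and the permutahedron. For $n$-regular graphs in their class, they placed the coefficient of $\log\log n/\sqrt{n\log n}$ in the critical probability between $-1/4$ and $1/2$.

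We give a short, self-contained proof of their theorem, in which both bounds follow from the same two lemmas. The proof uses only two of their five structural assumptions and allows the order of the graph to be exponential in any fixed power of the minimum degree. It also shows that the coefficient is $0$, which answers one of their questions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and background}

Let $G$ be a finite graph, and let $A_0\subseteq V(G)$ contain each vertex independently with probability $p$. The \emph{random majority bootstrap percolation process} is the sequence of \emph{infected} sets
\[
  A_{i+1}\coloneqq A_i\cup\bigl\{v\in V(G): |N(v)\cap A_i|\ge d(v)/2\bigr\}\qquad(i\ge0).
\]
We write $\Phi(p,G)$ for the probability that the process \emph{percolates}, meaning that $A_i=V(G)$ for some $i$. This is a non-decreasing function of $p$. On high-dimensional graphs, the location of its jump from near $0$ to near $1$ is described by the function
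\[
  f(\ell,\lambda)\coloneqq\frac12-\frac12\sqrt{\frac{\log\ell}{\ell}}+\lambda\frac{\log\log\ell}{\sqrt{\ell\log\ell}}.
\]

For the hypercube $Q^n$, Balogh, Bollob\'as and Morris \cite{BBM} proved that $\Phi(f(n,\lambda),Q^n)$ tends to $0$ if $\lambda\le-2$ and to $1$ if $\lambda>1/2$. Collares, Erde, Geisler and Kang \cite{CEGK1} found that the first two terms are the same for many other graphs of exponential order. In a second paper \cite{CEGK2} they sharpened the lower bound and reached graphs of superexponential order.

That paper concerns a class $\mathcal H(K)$ defined by six properties. Two of them are (\ref{P1}) and (\ref{P2}) in Section~\ref{s:class}. A third is the bound $|V(G)|\le\exp(\delta^{3/2}\log\log\delta/\log^2\delta)$, where $\delta=\delta(G)$ is the minimum degree. The remaining three, on typical local structure, projection and separation, will play no part here. Writing $\Delta(G)$ for the maximum degree, the main result reads as follows.

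\begin{theorem}[{\cite[Theorem 1.5]{CEGK2}}]\label{t:old}
Fix $K\in\mathbb N$ and $\lambda\in\mathbb R$, and let $G_n\in\mathcal H(K)$ satisfy $\delta(G_n)\to\infty$. Then
\[
  \lim_{n\to\infty}\Phi(p,G_n)=
  \begin{cases}
    0&\text{if }\lambda<-\frac14\text{ and }p<f(\delta(G_n),\lambda),\\
    1&\text{if }\lambda>\frac12\text{ and }p>f(\Delta(G_n),\lambda).
  \end{cases}
\]
\end{theorem}

The proof of the $0$-statement in \cite{CEGK2} enumerates layered witnesses for a late infection according to the number of cherries they span, and balances this count against a tail bound depending on the same number. The $1$-statement is imported from \cite{CEGK1}, where a two-round estimate is amplified in two separate stages using projection and separation.

\subsection{Our contribution}

We give a short proof of both halves of Theorem~\ref{t:old}, and the argument yields a stronger statement. Let $\mathcal G(K)$ be the class of graphs that satisfy (\ref{P1}) and (\ref{P2}) and have at most $\exp(\delta(G)^K)$ vertices.

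\begin{theorem}\label{t:main}
Fix $K\in\mathbb N$ and $\lambda\in\mathbb R$, and let $G_n\in\mathcal G(K)$ satisfy $\delta(G_n)\to\infty$. Then
\[
  \lim_{n\to\infty}\Phi(p,G_n)=
  \begin{cases}
    0&\text{if }\lambda<0\text{ and }p\le f(\delta(G_n),\lambda),\\
    1&\text{if }\lambda>0\text{ and }p\ge f(\Delta(G_n),\lambda).
  \end{cases}
\]
\end{theorem}

Every graph in $\mathcal H(K)$ of large minimum degree lies in $\mathcal G(\max\{K,2\})$, so Theorem~\ref{t:main} contains Theorem~\ref{t:old}. For the two motivating examples we obtain the following.

\begin{corollary}\label{c:examples}
Let $G_n$ be the $n$-dimensional hypercube or permutahedron. Then $\Phi(f(n,\lambda),G_n)$ tends to $0$ if $\lambda<0$ and to $1$ if $\lambda>0$.
\end{corollary}

Question 6.1 of \cite{CEGK2} asks whether the hypercube has a critical value $\lambda^*$, and the conjecture that $\lambda^*=1/2$ is attributed there to \cite{BBM}. Corollary~\ref{c:examples} shows that $\lambda^*$ exists and equals $0$.

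\subsection{Key proof techniques}

Our first lemma counts the neighbours of a vertex $x$ that are initially close to the infection threshold. Each vertex other than $x$ influences boundedly many of these neighbours, so H\"older's inequality gives exponential bounds on both tails of the count. This replaces the enumeration of witnesses and cherries.

The second lemma turns a local estimate into a global one. Start from an unlikely, locally determined set of vertices, and repeatedly replace it by the set of vertices with many neighbours in it. We show that with high probability nothing is left after a bounded number of steps. By taking many steps, instead of as few as possible, we can obtain independence by a crude greedy choice. The same lemma finishes both the $0$-statement and the $1$-statement.

Several ingredients have appeared before. The scale $\sqrt{d/\log d}$ comes from \cite{BBM}, as do the ideas of following an event outwards through spheres and of passing to well-separated vertices. The closed set in our $0$-statement is a static form of the dominating process of \cite{BBM}. This form appears in work of Koval and Peres \cite[Section 2.1]{KP} on tori whose side length is a tower function. They also combine (\ref{P2}) with the inequality of Finner \cite{Finner} and the tail bounds of Gavinsky, Lovett, Saks and Srinivasan \cite{GLSS}, as we do in our first lemma. Zhu \cite{Zhu} runs the dominating process for a large constant number of rounds to treat smaller thresholds on the hypercube. What we add is the general second lemma, the three-round argument for $\lambda>0$, and the resulting proof for the whole class $\mathcal G(K)$.

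\subsection{Organisation of the paper}

Section~\ref{s:prelim} contains three standard probabilistic estimates and the definition of $\mathcal G(K)$. Theorem~\ref{t:main} is proved in Section~\ref{s:proof} and Corollary~\ref{c:examples} in Section~\ref{s:examples}. Section~\ref{s:discussion} compares the constants with the earlier ones.

\section{Preliminaries}\label{s:prelim}

We write $B(x,\ell)$ and $S(x,\ell)$ for the sets of vertices at distance at most $\ell$ and exactly $\ell$ from $x$. Logarithms are natural, and \emph{whp} means with probability tending to $1$ as $\delta(G)\to\infty$.

\subsection{Probabilistic tools}

The only results we quote are Hoeffding's inequality \cite{Hoeffding} and the tail form of the de Moivre--Laplace theorem \cite[Theorem 1.6]{Bollobas}.

\begin{lemma}\label{l:hoeffding}
For $t\ge0$ we have $\PP\bigl[|\Bin(n,p)-np|\ge t\bigr]\le2\exp(-2t^2/n)$.
\end{lemma}

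\begin{lemma}\label{l:tail}
Let $p=p(n)\in[1/4,3/4]$, and let $z=z(n)\to\infty$ with $z=o(n^{1/6})$. Then
\[
  \PP\Bigl[\Bin(n,p)\ge np+z\sqrt{np(1-p)}\Bigr]=\frac{1+o(1)}{z\sqrt{2\pi}}\,e^{-z^2/2}.
\]
\end{lemma}

The next lemma is a weak form of the bounds in \cite{Finner,GLSS}. We include its proof.

\begin{lemma}\label{l:read}
Let $Z=Z_1+\dots+Z_m$, where the $Z_i$ are $\{0,1\}$-valued functions of finitely many independent bits, and each bit affects at most $r$ of the $Z_i$. Then for every $a\ge0$,
\[
  \PP[Z\ge a]\le\exp\Bigl(\frac{2\,\EE Z-a}{r}\Bigr)
  \qquad\text{and}\qquad
  \PP[Z\le a]\le\exp\Bigl(\frac{a-\EE Z/2}{r}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_m$ be non-negative functions of the bits, with each bit affecting at most $r$ of them. Let $\EE_1$ denote the average over the first bit. H\"older's inequality, applied to the at most $r$ factors affected by this bit, gives $\EE_1\prod_iF_i^{1/r}\le\prod_i(\EE_1F_i)^{1/r}$. The functions $\EE_1F_i$ satisfy the same hypothesis, so by induction $\EE\prod_iF_i^{1/r}\le\prod_i(\EE F_i)^{1/r}$. Taking $F_i=e^{\pm Z_i}$, we obtain
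\[
  \EE e^{\pm Z/r}\le\prod_i\bigl(1+(e^{\pm1}-1)\EE Z_i\bigr)^{1/r}\le\exp\bigl((e^{\pm1}-1)\EE Z/r\bigr).
\]
As $e-1\le2$ and $e^{-1}-1\le-1/2$, both bounds follow from Markov's inequality.
\end{proof}

\subsection{The class $\mathcal G(K)$ of high-dimensional graphs}\label{s:class}

For $K\in\mathbb N$, a graph $G$ belongs to $\mathcal G(K)$ if it has the three properties below. The first two, and their names, are taken from \cite{CEGK1,CEGK2}.

\begin{property}[Locally almost regular]\label{P1}
If $x$ and $y$ are at distance $\ell$, then $|d(x)-d(y)|\le K\ell$.
\end{property}

\begin{property}[Bounded backwards expansion]\label{P2}
If $x$ and $y$ are at distance $\ell$, then $y$ has at most $K\ell$ neighbours in $B(x,\ell)$.
\end{property}

\begin{property}[Order]\label{P3}
$|V(G)|\le\exp(\delta(G)^K)$.
\end{property}

\section{The threshold for high-dimensional graphs --- Theorem~\ref{t:main}}\label{s:proof}

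Fix $K$ and $\lambda$, and let $G\in\mathcal G(K)$ have vertex set $V$ and sufficiently large minimum degree $\delta$. Asymptotic notation refers to $\delta\to\infty$ and is uniform in everything except $K$ and $\lambda$. For large $\ell$, the function $f(\ell,\lambda)$ is increasing in $\ell$ and less than $1/2$. Set
\[
  k\coloneqq2K+13\qquad\text{and}\qquad\gamma(v)\coloneqq\sqrt{d(v)/\log d(v)}.
\]
Whenever a vertex $x$ is fixed we abbreviate $d=d(x)$ and $\gamma=\gamma(x)$, so that
\begin{equation}\label{e:mean}
  d\cdot f(d,\lambda)=d/2-\gamma\bigl(\tfrac12\log d-\lambda\log\log d\bigr).
\end{equation}
By (\ref{P1}), every $y$ at bounded distance from $x$ satisfies $d(y)=d+O(1)$ and $\gamma(y)=\gamma+O(d^{-1/2})$, and $|B(y,\ell)|=O(d^\ell)$ for bounded $\ell$.

Our first lemma concerns the initially uninfected vertices that are close to the threshold. For $s\ge0$ let
\[
  U_s\coloneqq\bigl\{v\in V\setminus A_0:|N(v)\cap A_0|\ge d(v)/2-s\gamma(v)\bigr\}.
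\]
In particular, $U_0=A_1\setminus A_0$.

\begin{lemma}\label{l:local}
Let $x\in V$ and $0\le s\le\log\log d$. Put $Z\coloneqq|N(x)\cap U_s|$ and $\mu\coloneqq e^{2s}(\log d)^{2\lambda}\gamma$.
\begin{enumerate}[(a)]
\item If $p\le f(d,\lambda)$, then $\PP[Z\ge\mu]\le\exp(-d^{1/3})$.
\item If $f(d,\lambda)\le p\le1/2$, then $\PP[Z\le\mu/20]\le\exp(-d^{1/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We condition throughout on whether $x\in A_0$. For $y\in N(x)$ we then have $\PP[y\in U_s]=(1-p)q_y(p)$, where
\[
  q_y(p)\coloneqq\PP\bigl[\Bin(d(y)-1,p)\ge d(y)/2-s\gamma(y)-\mathbf 1_{x\in A_0}\bigr]
\]
is non-decreasing in $p$. At $p=f(d,\lambda)$ this binomial variable has standard deviation $\frac12\sqrt d\,(1+O(\log d/d))$. By \eqref{e:mean}, the threshold therefore lies
\[
  z=\frac{\log d-2\lambda\log\log d-2s}{\sqrt{\log d}}+O(d^{-1/2})
\]
standard deviations above the mean. Since $z^2/2=\frac12\log d-2\lambda\log\log d-2s+o(1)$, Lemma~\ref{l:tail} gives
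\[
  q_y\bigl(f(d,\lambda)\bigr)=(1+o(1))\frac{e^{2s}(\log d)^{2\lambda}}{\sqrt{2\pi d\log d}}=\frac{1+o(1)}{\sqrt{2\pi}}\cdot\frac{\mu}{d}.
\]
As $1/3<1/\sqrt{2\pi}<2/5$, we have $\EE Z\le2\mu/5$ in case (a) and $\EE Z\ge\mu/6$ in case (b).

The event $y\in U_s$ is determined by $A_0\cap B(y,1)$. By (\ref{P2}), the number of $y\in N(x)$ for which $B(y,1)$ contains a given vertex $w\ne x$ is at most $K+1$ if $w\in S(x,1)$, at most $2K$ if $w\in S(x,2)$, and zero otherwise. So Lemma~\ref{l:read} applies with $r=2K$, and bounds the two probabilities by $e^{-\mu/(10K)}$ and $e^{-\mu/(60K)}$, respectively. This suffices because $\mu=d^{1/2+o(1)}$.
\end{proof}

For the second lemma, given $X\subseteq V$ define
\[
  \Gamma(X)\coloneqq\bigl\{v\in V:|N(v)\cap X|\ge\gamma(v)\bigr\}.
\]
The map $\Gamma$ preserves inclusion. We write $\Gamma^j$ for its $j$th iterate, with $\Gamma^0(X)=X$. Call a random set $X\subseteq V$ \emph{rare} if, for every vertex $v$, the event $v\in X$ is determined by $A_0\cap B(v,3)$ and has probability at most $d(v)^{-k-1}$. For a rare set $X$ and any vertex $x$,
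\begin{equation}\label{e:rare}
  \sum_{v\in B(x,k)}\PP[v\in X]=O(1/d).
\end{equation}

\begin{lemma}\label{l:global}
If $X$ is rare, then whp $\Gamma^k(X)=\emptyset$.
\end{lemma}

\begin{proof}
Fix $x\in V$, suppose that $x\in\Gamma^k(X)$, and put $W_j\coloneqq S(x,j)\cap\Gamma^{k-j}(X)$, so that $W_0=\{x\}$. Let $0\le j<k$. By (\ref{P2}), each $w\in W_j$ has at least $\gamma(w)-Kj\ge\gamma/2$ neighbours in $W_{j+1}$, while each vertex of $W_{j+1}$ has at most $Kk$ neighbours in $W_j$. Hence
\[
  |S(x,k)\cap X|=|W_k|\ge\Bigl(\frac{\gamma}{2Kk}\Bigr)^k=d^{K+13/2-o(1)}.
\]
A ball of radius $6$ centred in $S(x,k)$ has $O(d^6)$ vertices. We can therefore greedily choose $m\coloneqq d^K$ vertices of $S(x,k)\cap X$ at pairwise distance at least $7$.

For any fixed vertices $v_1,\dots,v_m\in S(x,k)$ at pairwise distance at least $7$, the balls $B(v_i,3)$ are disjoint, so the events $v_i\in X$ are independent. Summing over all such choices and using \eqref{e:rare}, we obtain
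\[
  \PP\bigl[x\in\Gamma^k(X)\bigr]\le\Bigl(\sum_{v\in S(x,k)}\PP[v\in X]\Bigr)^m\le e^{-2m}\le\exp(-2\delta^K).
\]
By (\ref{P3}), a union bound over $x$ completes the proof.
\end{proof}

\subsection{The $1$-statement}

We show that the vertices still uninfected after three rounds form a rare set.

\begin{proof}[Proof of the $1$-statement of Theorem~\ref{t:main}]
Let $\lambda>0$. By monotonicity we may take $p=f(\Delta(G),\lambda)$, so that $f(d(v),\lambda)\le p\le1/2$ for every $v\in V$. Fix $x\in V$, put $s\coloneqq\log\log d$, and consider the following events:
\begin{enumerate}[(i)]
\item every $y\in N(x)$ has at least $s\gamma(y)$ neighbours in $U_0$;
\item $x$ has at least $\gamma\log^2d$ neighbours in $U_s$;
\item $x$ has at least $d/2-\gamma\log^2d$ neighbours in $A_0$.
\end{enumerate}
Since $U_0=A_1\setminus A_0$, event (i) implies that $N(x)\cap U_s\subseteq A_2\setminus A_0$. If (ii) and (iii) also hold, then $x$ has at least $d/2$ neighbours in $A_2$, and so $x\in A_3$.

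For (i), apply Lemma~\ref{l:local}(b) at each $y\in N(x)$ with parameter $0$. As $(\log d(y))^{2\lambda}/20\ge s$, the event fails with probability at most $d\exp(-(d-K)^{1/3})$. For (ii), apply it at $x$ with parameter $s$. As $e^{2s}(\log d)^{2\lambda}/20\ge\log^2d$, the event fails with probability at most $\exp(-d^{1/3})$. For (iii), note that $dp\ge d/2-\frac12\gamma\log^2d$ by \eqref{e:mean}. By Lemma~\ref{l:hoeffding}, the event fails with probability at most $2\exp(-\frac12\log^3d)$.

Thus $\PP[x\notin A_3]\le d^{-k-1}$. The event $x\notin A_3$ is determined by $A_0\cap B(x,3)$, so $V\setminus A_3$ is rare. A vertex $v\notin A_{i+1}$ has more than $d(v)/2\ge\gamma(v)$ neighbours outside $A_i$, and hence $V\setminus A_{i+1}\subseteq\Gamma(V\setminus A_i)$ for all $i$. It follows that $V\setminus A_{k+3}\subseteq\Gamma^k(V\setminus A_3)$, and this set is whp empty by Lemma~\ref{l:global}.
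\end{proof}

\subsection{The $0$-statement}

We enclose $A_0$ in a proper subset of $V$ that the infection cannot leave.

\begin{proof}[Proof of the $0$-statement of Theorem~\ref{t:main}]
Let $\lambda<0$ and $p\le f(\delta,\lambda)$, so that $p\le f(d(v),\lambda)$ for every $v\in V$. Put $U\coloneqq U_{k+1}$ and $X\coloneqq\Gamma(U)$. The event $v\in X$ is determined by $A_0\cap B(v,2)$. Since $e^{2(k+1)}(\log d(v))^{2\lambda}\le1$, Lemma~\ref{l:local}(a) bounds its probability by $\exp(-d(v)^{1/3})$. So $X$ is rare, and by Lemma~\ref{l:global} whp $\Gamma^{k+1}(U)=\emptyset$. Define
\[
  C\coloneqq A_0\cup U\cup\Gamma(U)\cup\dots\cup\Gamma^k(U).
\]

Suppose that $\Gamma^{k+1}(U)=\emptyset$, and let $v\notin C$. Since $v\notin A_0\cup U$, it has fewer than $d(v)/2-(k+1)\gamma(v)$ neighbours in $A_0$. For each $0\le j\le k$ we have $v\notin\Gamma^{j+1}(U)$, so $v$ has fewer than $\gamma(v)$ neighbours in $\Gamma^j(U)$. In total $v$ has fewer than $d(v)/2$ neighbours in $C$. By induction, $A_i\subseteq C$ for all $i$.

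It remains to check that whp $C\ne V$. Fix $x\in V$. By \eqref{e:rare} and Lemma~\ref{l:hoeffding}, whp $B(x,k)\cap X=\emptyset$ and $|N(x)\cap A_0|\le2d/3$; assume both. Every vertex of $\Gamma(U)\cup\dots\cup\Gamma^k(U)$ is within distance $k-1$ of $X$, and so is not adjacent to $x$. Moreover $x\notin X$, so $x$ has fewer than $\gamma$ neighbours in $U$. Hence $|N(x)\cap C|\le2d/3+\gamma<d$, and some neighbour of $x$ lies outside $C$.
\end{proof}

\section{The hypercube and the permutahedron --- Corollary~\ref{c:examples}}\label{s:examples}

The vertices of the permutahedron $P_n$ are the orderings of $\{1,\dots,n+1\}$, and an edge swaps the entries in two consecutive positions.

\begin{proof}[Proof of Corollary~\ref{c:examples}]
By Theorem~\ref{t:main}, it suffices to show that $Q^n,P_n\in\mathcal G(2)$. Both graphs are $n$-regular and have at most $\exp(n^2)$ vertices, so only (\ref{P2}) needs checking. The distance from $x$ to $y$ is their number of disagreements: in $Q^n$ the coordinates in which they differ, and in $P_n$ the pairs that they order differently. Each edge at $y$ creates or removes exactly one disagreement, and distinct edges remove distinct ones. So a vertex of $S(x,\ell)$ has at most $\ell$ neighbours in $B(x,\ell)$.
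\end{proof}

\section{Discussion}\label{s:discussion}

Lemma~\ref{l:local} explains the two constants in Theorem~\ref{t:old}. At $p=f(d,\lambda)$, a typical vertex is short of the threshold by about $\frac12\gamma\log d$ neighbours, and the first round supplies on the order of $\gamma(\log d)^{2\lambda}$. This covers the deficit when $\lambda>1/2$. For $0<\lambda\le1/2$ it is still enough to infect the neighbours in $U_{\log\log d}$, and these cover the deficit one round later. On the other side, using Hoeffding's inequality in place of Lemma~\ref{l:tail} overestimates the first round by a factor of order $\sqrt{\log d}$. This turns the condition $\lambda<0$ into $\lambda<-1/4$.

We have not determined the next term of the critical probability, but the proof suggests a value for it. Suppose that the last term of $f(d,\lambda)$ is replaced by $c/\sqrt{d\log d}$. Heuristically, if vertices have gained $s\gamma$ infected neighbours by some round, then by the next round they have gained $\gamma e^{2c+2s}/\sqrt{8\pi}$. The map $s\mapsto e^{2c+2s}/\sqrt{8\pi}$ has a fixed point exactly when $c\le\frac14\log(2\pi)-\frac12$.

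\begin{question}
For $n$-regular graphs in $\mathcal G(K)$, does the transition occur at
\[
  p=\frac12-\frac12\sqrt{\frac{\log n}{n}}+\frac{\log(2\pi)-2+o(1)}{4\sqrt{n\log n}}\,?
\]
\end{question}

\end{document}
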